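\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\R}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}

\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[teor]{Remark}

\title[Lorentzian manifolds with $\nabla^2R=0$: a short proof]
{A short proof of the structure theorem for\\ second-order symmetric Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Lorentzian manifold with $\n\n R=0$ and $\n R\neq0$ is known to be locally the product of
a plane wave with affine profile and a Riemannian symmetric space, and to be globally such a
product if it is complete and simply connected. We give a short proof of both statements.
The Ricci and Bianchi identities and one elementary lemma on trilinear maps show that the
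kernel of $X\mapsto\n_XR$ is a lightlike hyperplane. An orthogonal projection then separates
the two factors, and the exponential map supplies the coordinates of the wave. No
classification of holonomy algebras or of symmetric spaces is used, and the existence of a
parallel lightlike vector field is proved along the way.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

In Riemannian geometry, the equation $\n^rR=0$ for the curvature tensor has no solutions
other than the locally symmetric spaces (Nomizu and Ozeki \cite{NO}, Tanno \cite{Ta}).
Lorentzian signature allows new ones already for $r=2$. A Lorentzian manifold with
$\n^2R=0$ is called \emph{2nd-symmetric}, and \emph{proper} if $\n R\not\equiv0$. The
systematic study of these spaces began with Senovilla \cite{Se}, who showed that the proper
ones carry, locally, a parallel lightlike vector field. They were classified by Blanco,
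S\'anchez and Senovilla \cite{BSS} and, locally, by Alekseevsky and Galaev \cite{AG}. Our
aim is to give a much shorter proof of the resulting theorem \cite[Theorem 1.1]{BSS}.

\begin{teor}\label{main}
Let $(M,g)$ be a proper 2nd-symmetric Lorentzian manifold. Then $(M,g)$ is locally isometric
to a direct product $(\R^{d+2}\times M_2,\,g_1\oplus g_2)$, where $(M_2,g_2)$ is a Riemannian
symmetric space without Euclidean factor and
\begin{equation}\label{wave}
g_1=-2du\Big(dv+du\sum_{i,j=2}^{d+1}p_{ij}(u)x^ix^j\Big)+\sum_{i=2}^{d+1}(dx^i)^2,
\end{equation}
with $p_{ij}(u)=\alpha_{ij}u+\beta_{ij}$ for constant symmetric matrices
$(\alpha_{ij})\neq0$ and $(\beta_{ij})$.

If $(M,g)$ is geodesically complete and simply connected, then it is globally isometric to
such a product.
\end{teor}

Thus the first factor is a proper generalized Cahen-Wallach space of order $2$, and the
second one is non-flat unless it is absent, that is, a point.

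Both of the proofs known to us rest on substantial earlier results. The one in \cite{BSS}
starts from Senovilla's theorem, which was obtained by superenergy techniques. It then works
through the integrability conditions of $\n^2R=0$ in Brinkmann coordinates, and uses an
extension of a theorem of Eisenhart, the flatness of Ricci-flat homogeneous spaces \cite{AK}
and the classification of Lorentzian symmetric spaces \cite{CW}. The one in \cite{AG} uses
the classification of Lorentzian holonomy algebras, the description of their curvature
tensors, coordinates adapted to the holonomy, and the structure of manifolds with parallel
Weyl tensor \cite{DR}. Galaev's later treatment of $\n^3R=0$ \cite{Ga} dispenses with the
Weyl tensor, but it keeps the holonomy theory. None of these results is needed below. Apart
from basic curvature identities and Jacobi fields, we use only the three general facts
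recalled in Section \ref{s2}.

The idea is to look first at the kernel $N$ of the map $X\mapsto\n_XR$. The Ricci identity
and the second Bianchi identity force $N^\perp\subset N$. So $N$ is a lightlike hyperplane,
and $\n R$ itself normalizes a parallel generator $K$ of $N^\perp$. The part of $R$ with
three arguments in $K^\perp$ is then parallel and takes values in a Euclidean space, where
an orthogonal projection splits off $M_2$. On the remaining factor, the Jacobi fields along
geodesics orthogonal to $K$ are polynomials of degree at most two. They give the metric
\eqref{wave} at once, both locally and globally.

Several ingredients have precedents. The quadratic identity \eqref{key} is due to Senovilla
\cite[Section 2.2]{Se}. The Euclidean case of Lemma \ref{alg} is equivalent to an auxiliary
result of \cite[Section 5.1]{BSS}, proved there by induction on the dimension following
\cite[Lemma 4.1]{Se}, and one of its uses there parallels our Proposition \ref{pp}. The
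device of changing the vector transverse to $K^\perp$ in order to remove curvature
components appears in \cite{Ga}. Proposition \ref{fermi} is a form of two known facts: plane
waves are characterized by their curvature (see \cite{GL}), and their Brinkmann coordinates
are null Fermi coordinates \cite{BFW}. What we add is the Lorentzian case of Lemma \ref{alg}
with its direct application to $\n R$, and the splitting argument of Proposition
\ref{split}. These replace the long parts of the earlier proofs.

\subsection{Outline of the paper}
Section \ref{s2} sets the notation, and Section \ref{s3} contains the algebraic lemma. In
Section \ref{s4} we determine the spaces with a parallel lightlike vector field $K$ whose
curvature is parallel along $K^\perp$. In Section \ref{s5} we show that proper 2nd-symmetric
spaces are of this kind, and we deduce Theorem \ref{main}.

\section{Notation and conventions}\label{s2}

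Manifolds are smooth and connected, and the Lorentzian signature is $(-,+,\dots,+)$. We put
$R(X,Y)=[\n_X,\n_Y]-\n_{[X,Y]}$ and $R(X,Y,Z,W)=g(R(X,Y)Z,W)$. Throughout,
\[
T=\n R,\qquad T_X=\n_XR .
\]
Each $T_X$ has the algebraic symmetries of $R$ and is written in the same two ways. The
second Bianchi identity, $T_X(Y,Z)+T_Y(Z,X)+T_Z(X,Y)=0$, shows that
\begin{equation}\label{bianchi}
T_y=T_z=0\quad\Longrightarrow\quad T_X(y,z)=0\ \text{ for all }X .
\end{equation}
An endomorphism $h$ acts on a covariant tensor $F$ by
$(h\cdot F)(X_1,\dots,X_s)=-\sum_aF(X_1,\dots,hX_a,\dots,X_s)$, so that the Ricci identity
reads $R(X,Y)\cdot F=[\n_X,\n_Y]F-\n_{[X,Y]}F$.

If $K$ is a lightlike vector, the metric induces a Euclidean inner product on
$K^\perp/\R K$. An \emph{adapted frame} for $K$, in dimension $d+2$, is a basis
$\{L,K,e_2,\dots,e_{d+1}\}$ in which $L$ is lightlike, $g(K,L)=-1$, and the $e_i$ are
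orthonormal and orthogonal to $K$ and $L$. Repeated indices $i,j$ are summed from $2$ to
$d+1$.

We will use the following standard facts.
\begin{enumerate}
\item[(F1)] (de Rham-Wu \cite{Wu}.) Let the tangent bundle of a semi-Riemannian manifold $M$
be the orthogonal direct sum of two parallel non-degenerate distributions. Then, near each
point, $M$ is the direct product of integral manifolds $M_1$, $M_2$ of these distributions.
If $M$ is complete and simply connected, then $M=M_1\times M_2$ globally, and both factors
are complete and simply connected.
\item[(F2)] (Cartan; see \cite[Ch.~IV]{He}.) A Riemannian manifold with $\n R=0$ is locally
isometric to a simply connected symmetric space, which is determined by the curvature tensor
at one point. If the manifold is complete and simply connected, then it is symmetric.
\item[(F3)] (\cite[Corollary 7.29]{ON}.) A local isometry from a geodesically complete
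semi-Riemannian manifold to a connected one is a covering map.
\end{enumerate}

\section{An auxiliary algebraic result}\label{s3}

The next lemma will be applied twice, to a component of $R$ and to the whole of $\n R$.

\begin{lema}\label{alg}
Let $V$ be a Euclidean or Lorentzian vector space, let $B$ be a trilinear map on $V$ with
values in some real vector space, and put $N=\{x\in V:B(x,\cdot,\cdot)=0\}$. Assume that,
for all $x,y,z\in V$ and $w\in N^\perp$,
\begin{enumerate}
\item[(a)] $B(x,y,z)=-B(x,z,y)$,
\item[(b)] $B(x,y,z)+B(y,z,x)+B(z,x,y)=0$,
\item[(c)] $B(x,x,w)=0$.
\end{enumerate}
Then $N^\perp\subset N$, and $B$ vanishes whenever one of its arguments lies in $N^\perp$.
In particular, $B=0$ if $V$ is Euclidean.
\end{lema}

\begin{proof}
Let $w\in N^\perp$. By (c), $B(x,y,w)$ is skew-symmetric in $x,y$. Hence (a) and (b) give
\begin{equation}\label{two}
B(w,x,y)=-B(x,y,w)+B(y,x,w)=-2B(x,y,w).
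\end{equation}
This vanishes for $x\in N$. It also vanishes for $x\in N^\perp$, since then \eqref{two} and
(a) can be applied twice: $B(w,x,y)=2B(x,w,y)=4B(w,x,y)$. So the skew-symmetric map
$B(w,\cdot,\cdot)$ vanishes as soon as one argument lies in $N+N^\perp$. The codimension of
this subspace is the dimension of the totally isotropic subspace $N\cap N^\perp$, which is
at most one. By skew-symmetry, $B(w,\cdot,\cdot)=0$, that is, $w\in N$. The other two slots
are covered by \eqref{two} and (a). If $V$ is Euclidean, $N^\perp\subset N$ forces $N=V$.
\end{proof}

\section{Brinkmann spaces with curvature parallel along $K^\perp$}\label{s4}

In this section $(M,g)$ is a \emph{Brinkmann space}, i.e., a Lorentzian manifold with a
parallel lightlike vector field $K$, and we assume that
\begin{equation}\label{hyp}
\n_xR=0\qquad\text{for all }x\in K^\perp .
\end{equation}
As $K$ is parallel, $R$ vanishes whenever one of its arguments is $K$. We will use this
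without further mention.

\subsection{Reducibility}

\begin{prop}\label{split}
There is an orthogonal decomposition $TM=V_1\oplus V_2$ into parallel distributions, with
$V_1$ Lorentzian, $K\in V_1$ and $V_2\subset K^\perp$ positive definite, such that:
\begin{enumerate}
\item $R$ vanishes on any four vectors of $V_1\cap K^\perp$;
\item if $x\in V_2$ and $R(x,\cdot)=0$, then $x=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For a tangent vector $X$, let $\rho(X)$ be the restriction of $R(X,\cdot,\cdot,\cdot)$ to
$K^\perp$. It is a trilinear form on the Euclidean space $K^\perp/\R K$, and such forms have
a natural positive definite inner product. By \eqref{hyp} and \eqref{bianchi},
$T_Z(X,x,y,z)=0$ whenever $y,z\in K^\perp$. Hence the linear map $\rho$ commutes with
parallel transport, and
\[
V_1=\{X:\ \rho(X)\perp\rho(K^\perp)\}
\]
is a parallel distribution. It contains $K$, because $\rho(K)=0$.

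Take $X\notin K^\perp$, and choose $x\in K^\perp$ such that $\rho(x)$ is the orthogonal
projection of $\rho(X)$ onto $\rho(K^\perp)$. Then $X-x$ lies in $V_1$ and is not orthogonal
to $K$, so these two vectors span a Lorentzian plane in $V_1$. Therefore $V_1$ is
Lorentzian, and $V_2=V_1^\perp\subset K^\perp$ is a parallel, positive definite complement.

If $x\in V_1\cap K^\perp$, then $\rho(x)$ is orthogonal to itself, which proves (1). If
$x\in V_2$ and $R(x,\cdot)=0$, then $\rho(x)=0$, so $x\in V_1\cap V_2=0$.
\end{proof}

\subsection{The Lorentzian factor}
The next two propositions will be applied to an integral manifold of $V_1$.

\begin{prop}\label{pp}
If $R$ vanishes on any four vectors of $K^\perp$, then $R(y,z)=0$ for all $y,z\in K^\perp$.
\end{prop}

\begin{proof}
Fix an adapted frame at a point, and let $E$ be the Euclidean space spanned by the $e_i$.
On $E$, define
\[
B(x,y,z)=R(L,x,y,z)=g(R(y,z)L,x).
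\]
The symmetries of $R$ give conditions (a) and (b) of Lemma \ref{alg}. The vectors $R(y,z)L$,
with $y,z\in E$, are orthogonal to $K$ and $L$, so they lie in $E$. By the definition of
$B$, they span the subspace $N^\perp$ of the lemma.

Let $h=R(y,z)$ with $y,z\in E$, and put $w=hL$. The distribution $K^\perp$ is parallel,
hence involutive, so \eqref{hyp} and the Ricci identity give $h\cdot R=0$. For $x\in E$, the
hypothesis says that $hx$ is orthogonal to $K^\perp$, that is, $hx\in\R K$. Thus
\[
0=(h\cdot R)(L,x,L,x)=-2R(w,x,L,x)=2B(x,x,w),
\]
which is condition (c). By the lemma, $B=0$, and so $hL=0$. Then $g(hx,L)=-g(x,hL)=0$, whence
$hx=0$ for all $x\in E$. Since $hK=0$ as well, $h=0$.
\end{proof}

Given an adapted frame at a point $p$, let $\gamma(u)$ be the geodesic with $\gamma'(0)=L$.
Transport the frame parallelly along $\gamma$, and define
\begin{equation}\label{phi}
\Phi(u,v,x^2,\dots,x^{d+1})=\exp_{\gamma(u)}\big(vK+x^ie_i\big).
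\end{equation}
This map is defined near the origin of $\R^{d+2}$, and on all of $\R^{d+2}$ if $M$ is
complete.

\begin{prop}\label{fermi}
If $R(y,z)=0$ for all $y,z\in K^\perp$, then $\Phi^*g$ is the metric \eqref{wave} with
\begin{equation}\label{profile}
p_{ij}(u)=\tfrac12R(e_i,L,L,e_j)\big|_{\gamma(u)} .
\end{equation}
\end{prop}

\begin{proof}
Fix $(u,v,x)$ and put $\xi=vK+x^ie_i$ and $H=p_{ij}(u)x^ix^j$. Transport $\xi$ and the frame
parallelly along the geodesic $\sigma(t)=\exp_{\gamma(u)}(t\xi)$, $0\le t\le1$. Its velocity
$\xi$ lies in $K^\perp$, so $R$ has constant components along $\sigma$, by \eqref{hyp}. For
$y\in K^\perp$ we have $R(\xi,y)=0$, and hence also $R(\xi,L,\xi,y)=0$. So $R(\xi,L)\xi$ is
a multiple of $K$, and taking the product with $L$ gives $R(\xi,L)\xi=2HK$.

The vectors $\Phi_*\p_v$, $\Phi_*\p_i$ and $\Phi_*\p_u$ are the values at $t=1$ of the
solutions of the Jacobi equation $J''=R(\xi,J)\xi$ with initial data $(J,J')=(0,K)$,
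$(0,e_i)$ and $(L,0)$, respectively. By the above, these solutions are $tK$, $te_i$ and
$L+t^2HK$. Therefore
\[
\Phi_*\p_v=K,\qquad \Phi_*\p_i=e_i,\qquad \Phi_*\p_u=L+HK,
\]
and the scalar products of these vectors are the coefficients of \eqref{wave}.
\end{proof}

\section{Proper 2nd-symmetric Lorentzian manifolds}\label{s5}

\subsection{The kernel of $\n R$}

\begin{prop}\label{null}
A simply connected proper 2nd-symmetric Lorentzian manifold admits a parallel lightlike
vector field $K$ which satisfies \eqref{hyp}. Moreover, if $g(K,L)=-1$, then the bilinear
form $T_L(\cdot,L,L,\cdot)$ induces a non-zero form on $K^\perp/\R K$.
\end{prop}

\begin{proof}
The tensor $T$ is parallel, so it vanishes nowhere. Fix a point $p$, and put
$N=\{X\in T_pM:T_X=0\}$.

\emph{First step: $N$ is a lightlike hyperplane.} Since $\n^2R=0$ and $\n T=0$, the Ricci
identity gives
\[
R(X,Y)\cdot R=0,\qquad R(X,Y)\cdot T=0
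\]
everywhere. Let $X,Y,Z\in T_pM$ and $h=T_Z(X,Y)$. In a parallel frame along the geodesic
$t\mapsto\exp_p(tZ)$, the tensor $T$ is constant and $R=R_p+tT_Z$. The coefficient of $t^2$
in the first identity and that of $t$ in the second one yield $h\cdot T_Z=0$ and
$h\cdot T=0$. As $(h\cdot T)_Z=h\cdot T_Z-T_{hZ}$, we get $hZ\in N$. In other words,
\begin{equation}\label{key}
T_Z(X,Y,Z,W)=0\qquad\text{for all }X,Y,Z\in T_pM\text{ and }W\in N^\perp .
\end{equation}
Now apply Lemma \ref{alg} to the endomorphism-valued map $B(x,y,z)=T_x(y,z)$. Condition (a)
is clear, (b) is the second Bianchi identity, and (c) is \eqref{key} with the two pairs of
arguments exchanged. Hence $N^\perp\subset N$. Since $T\neq0$, the totally isotropic subspace
$N^\perp$ is not zero. So $N^\perp=\R k$ and $N=k^\perp$ for a lightlike vector $k$. The
lemma also gives $T_X(Y,k)=0$ for all $X,Y$.

\emph{Second step: normalization of $k$.} Choose $L$ with $g(k,L)=-1$, and put
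\[
A_k(x,y)=T_L(x,L,L,y),\qquad x,y\in N .
\]
By \eqref{bianchi}, $T_X(x,y)=0$ for $x,y\in N$, while $T_x=0$ for $x\in N$. As
$T_pM=N\oplus\R L$, it follows that $A_k$ does not depend on $L$ and that it determines $T$.
In particular, $A_k\neq0$. Since $T_X(Y,k)=0$, the form $A_k$ descends to the Euclidean
space $N/N^\perp$, where it has a norm $|A_k|>0$. From $A_{ck}=c^{-3}A_k$ we see that exactly
two generators $\pm k$ of $N^\perp$ satisfy $|A_k|=1$.

The pair $\pm k$ has been defined in terms of the parallel tensors $g$ and $T$ only, so it is
preserved by parallel transport along every curve. As $M$ is simply connected, the sign can
be chosen continuously, and this gives the required field $K$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For the local statement we may replace $M$ by a simply connected neighborhood of a given
point $p$. So, in both cases, Propositions \ref{null} and \ref{split} apply. By (F1),
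$M=M_1\times M_2$ near $p$, with $M_1$ and $M_2$ tangent to $V_1$ and $V_2$. The splitting is
global if $M$ is complete and simply connected.

The factor $M_2$ is Riemannian. It is locally symmetric by \eqref{hyp}, because
$V_2\subset K^\perp$, and it has no Euclidean factor by Proposition \ref{split}(2). By (F2),
it is as claimed, both in the local and in the global case.

The factor $M_1$, say of dimension $d+2$, is a Brinkmann space satisfying \eqref{hyp}. By
Proposition \ref{split}(1), we can apply to it Proposition \ref{pp} and then Proposition
\ref{fermi}. Thus the map $\Phi$ in \eqref{phi} pulls the metric of $M_1$ back to
\eqref{wave}; in particular, $\Phi$ is a local isometry. Differentiating \eqref{profile}
along $\gamma$,
\[
\frac{dp_{ij}}{du}=\tfrac12T_L(e_i,L,L,e_j)=:\alpha_{ij},
\]
and these are constants because $T$ is parallel. They do not all vanish: the form
$T_L(\cdot,L,L,\cdot)$ is non-zero on $K^\perp/\R K$, whereas in a direct product
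$T_L(x,L)=0$ for $x\in V_2$ and $L\in V_1$. This proves the local statement.

Finally, let $M$, and hence $M_1$, be complete and simply connected. Then $\Phi$ is defined
on all of $\R^{d+2}$. The metric \eqref{wave} is complete, since its geodesics satisfy
\[
\ddot u=0,\qquad \ddot x^i=-2\dot u^2\,p_{ij}(u)\,x^j,
\]
a linear system for $x$ once $u$ is known, and $v$ is then obtained by quadratures. By (F3),
$\Phi\colon\R^{d+2}\to M_1$ is a covering map. As $M_1$ is simply connected, $\Phi$ is an
isometry. \qed

\begin{rema}
One and the same product serves as a local model at all points of $M$. To see this, pass to
the universal covering and transport the adapted frame of $V_1$ along a curve $c$ from $p$
to $q$. By \eqref{hyp}, $T_{c'}=-g(K,c')\,T_L$. So the matrices obtained at $q$ are
$\alpha_{ij}$ and $\beta_{ij}+s\,\alpha_{ij}$, where $s=-\int g(K,c')$, and this change is a
translation of $u$. By \eqref{bianchi}, the transport preserves the restriction of $R$ to
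$V_2$, so the symmetric space given by (F2) does not change either.
\end{rema}

\begin{rema}
Section \ref{s4} uses \eqref{hyp} but not the equation $\n^2R=0$. Hence a Brinkmann space
which satisfies \eqref{hyp} and $\n^rR=0$ is locally the product of a Riemannian symmetric
space and a plane wave \eqref{wave} whose $p_{ij}$ are polynomials of degree less than $r$.
For $r=1$ this is the part of the classification in \cite{CW} that concerns spaces with a
parallel lightlike vector field. For $r>2$, what is missing is the analogue of Proposition
\ref{null}. It follows from \cite{Ga} when $r=3$, and we make no claim about higher orders.
\end{rema}

\end{document}
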